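\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\tr}{tr}
\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BS}{\mathfrak S}
\newcommand{\lam}{\lambda}
\newcommand{\ulam}{\underline{\lambda}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Splittable decomposition numbers in type $D_{2m}$]{On the splittable decomposition numbers of the Hecke algebra of type $D_{2m}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 20C20}
\keywords{Iwahori--Hecke algebra; decomposition numbers; Schur elements}

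\begin{abstract}
Let $n=2m\geq 4$, and let $q$ be a nonzero element of a field $K$ with $2\prod_{i=1}^{n-1}(1+q^i)\neq 0$. Hu expressed the splittable decomposition numbers of $\HH_q(D_n)$, modulo $\cha K$, through type $A$ decomposition numbers and certain ratios of Schur elements. We give a short proof of his formula, based on a three-step filtration of a tensor square. No $q$-Schur algebras or twining characters are needed. The proof yields an equality of integers, so it also determines these numbers in odd characteristic. We also give a short proof of the accompanying formula involving Schur elements.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be an integral domain with units $v,\tilde v$. The Hecke algebra $\HH_{v,\tilde v}(B_n)$ is the $R$-algebra generated by $T_0,\dots,T_{n-1}$, subject to the braid relations of type $B_n$ and
$$
(T_0+1)(T_0-\tilde v)=0,\qquad (T_i+1)(T_i-v)=0\quad(1\leq i<n).
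$$
For a field $K$ and $q\in K^\times$, put $\HH:=\HH_{q,1}(B_n)$. The Hecke algebra of type $D_n$ is the subalgebra $\HH':=\HH_q(D_n)$ generated by $T_0T_1T_0,T_1,\dots,T_{n-1}$. We have $T_0\HH'T_0=\HH'$ and $\HH=\HH'\oplus\HH'T_0$. The automorphism $\sigma$ of $\HH$ which negates $T_0$ and fixes the other generators is the identity on $\HH'$. {\it Throughout, we impose the separation condition}
\begin{equation}\label{sep}
2\prod_{i=1}^{n-1}(1+q^i)\neq 0\quad\text{\it in $K$.}
\end{equation}

Under this condition, Dipper and James \cite{DJ} reduced the representation theory of $\HH$ to type $A$, and Pallikaros \cite{P} did the same for $\HH'$ when $n$ is odd. For $n=2m$, Hu \cite{Hu1} found a Morita equivalence in which one further algebra $A(m)$ appears. The decomposition numbers that remain to be found are the splittable ones, $[S^{\pm}_{(\beta,\beta)}:D^{\pm}_{(\alpha,\alpha)}]$. Hu computed them in \cite[Theorems 2.8 and 2.9]{Hu2}, by lifting $A(m)$ to a $q$-Schur algebra and comparing twining characters. Hu and Mathas \cite{HM} extended that method to type $G(r,p,n)$. Twining characters take values in $K$, so both papers obtain the multiplicities only modulo $\cha K$. More recent work on $A(m)$ treats its Specht modules, its cellularity and its quasi-hereditary covers \cite{LNX2,HL,LNX3}.

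Our aim is to give a short and direct proof of the two main theorems of \cite{Hu2}. The module $S^{+}_{(\beta,\beta)}$ is an eigenspace of a twisted flip of $S_\beta\otimes S_\beta$, so it behaves like a symmetric square. A composition series of $S_\beta$ therefore gives its composition factors at once. If $[S_\beta:D_\alpha]=d$, the two splittable multiplicities are the integers $\binom{d+1}{2}$ and $\binom{d}{2}$, in an order fixed by a sign. The only substantial result we quote is the type $B$ theorem of Dipper and James.

Several ingredients have earlier sources. The filtration is the classical one for symmetric squares, and such filtrations were developed for untwisted wreath products by Chuang and Tan \cite{CT}. The operator $\theta$ below, and the use of its eigenspaces, come from \cite{Hu1,HM}; over $A(m)$, compare the wreath modules of \cite{LNX2}. Computing the scalars $f_{\ulam}$ from the trace of an idempotent is the idea of \cite[Section 4]{Hu2}, and comparing the trace forms of types $A$ and $B$ is the idea of \cite{HM}. What we add is that the filtration can be applied directly to $\HH'$-modules, and that the comparison of traces follows from the fact that two signed permutations have disjoint supports.

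In Section 2 we set up the modules and state the two theorems. Section 3 computes the scalars $f_{\ulam}$. Section 4, which does not depend on Section 3, computes the decomposition numbers.

\section{Preliminaries}

{\it From now on $n=2m\geq 4$.} Modules over algebras over a field are finite dimensional right modules, and permutations act on the right. We use three choices of $(R,v,\tilde v)$: the ring $\widetilde{\mathcal A}=\Z[v^{\pm1},\tilde v^{\pm1}]$ with $v,\tilde v$ indeterminates, its field of fractions $\mathbb F$, and $(K,q,1)$.

Let $e$ be the least positive integer with $1+q+\dots+q^{e-1}=0$, or $e=\infty$ if there is none. For $\beta\vdash k$, let $S_\beta$ be the dual Specht module of $\HH_v(\BS_k)$, that is, the Murphy cell module. It is free over $R$, compatible with specialization, and absolutely simple over $\mathbb F$. Over $K$, if $\alpha$ is $e$-restricted then $S_\alpha$ has an absolutely simple head $D_\alpha$, and these heads list the simple modules without repetition \cite[Chapter 3]{Ma}. Put $d_{\beta,\alpha}:=[S_\beta:D_\alpha]$.

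Let $a+b=n$, and let $\HH_{a,b}=\HH_v(\BS_a)\otimes\HH_v(\BS_b)$ be the subalgebra generated by the $T_i$ with $i\neq 0,a$. Let $y\mapsto\widehat y$ be the isomorphism $\HH_{a,b}\to\HH_{b,a}$ which exchanges the two tensor factors. Let $w_{a,b}\in\BS_n$ send $i$ to $i+b$ for $i\leq a$, and to $i-a$ for $i>a$. It has length $ab$ and inverse $w_{b,a}$. With $t_i:=s_{i-1}\cdots s_1s_0s_1\cdots s_{i-1}$, define
$$
u_k^{+}:=\prod_{i=1}^{k}(v^{i-1}+T_{t_i}),\qquad
u_k^{-}:=\prod_{i=1}^{k}(\tilde vv^{i-1}-T_{t_i}),\qquad h_{a,b}:=T_{w_{a,b}},
$$
$$
\xi_{a,b}:=u_b^{-}h_{b,a}u_a^{+},\qquad V_{a,b}:=\xi_{a,b}\HH_{v,\tilde v}(B_n).
$$
The elements $T_{t_i}$ commute with each other, and for $y\in\HH_{a,b}$ we have the standard identities \cite{DJ}
\begin{equation}\label{comm}
u_a^{\pm}y=yu_a^{\pm},\qquad h_{b,a}y=\widehat y\,h_{b,a},\qquad\text{whence}\quad \xi_{a,b}\,y=\widehat y\,\xi_{a,b}.
\end{equation}
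So $V_{a,b}$ is a left $\HH_{a,b}$-module under $y\cdot x:=\widehat yx$. Equivalently, $y\cdot(\xi_{a,b}k)=\xi_{a,b}yk$.

\begin{theorem}[{Dipper--James \cite[Sections 3 and 4]{DJ}; see also \cite{DM}}]\label{DJthm}
\leavevmode
\begin{enumerate}
\item There is a unique $z_{a,b}\in\HH_{a,b}$ with $\xi_{a,b}h_{a,b}\xi_{a,b}=\xi_{a,b}z_{a,b}$, and it is central in $\HH_{a,b}$.
\item If $R$ is a field and $\prod_{|i|<n}(\tilde v+v^i)\neq0$, then every $z_{a,b}$ is invertible, and the functors $-\otimes_{\HH_{a,b}}V_{a,b}$ together form an equivalence
$$
\bigoplus_{a+b=n}\Mod\text{-}\HH_{a,b}\;\longrightarrow\;\Mod\text{-}\HH_{v,\tilde v}(B_n).
$$
\end{enumerate}
\end{theorem}

Part (2) applies over $\mathbb F$, and over $K$ by (\ref{sep}). For a bipartition $\ulam=(\lam^{(1)},\lam^{(2)})$ with $|\lam^{(1)}|=a$ and $|\lam^{(2)}|=b$, the dual Specht module of type $B$ is
$$
S_{\ulam}:=(S_{\lam^{(1)}}\otimes S_{\lam^{(2)}})\otimes_{\HH_{a,b}}V_{a,b}.
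$$
Over $\mathbb F$, the central element $z_{a,b}$ acts on $S_{\lam^{(1)}}\otimes S_{\lam^{(2)}}$ by a scalar $f_{\ulam}(v,\tilde v)$. This scalar lies in $\widetilde{\mathcal A}$, because the module has a free $\widetilde{\mathcal A}$-form. Put $f_{\ulam}(v):=f_{\ulam}(v,1)$. By specialization, $z_{a,b}$ acts over $K$ by $f_{\ulam}(q)$, which is nonzero by Theorem \ref{DJthm}(2).

Now work over $K$ with $a=b=m$, and write $u^{\pm},h,\xi,V,z$ without subscripts. Note that $\sigma(u^{\pm})=u^{\mp}$.

\begin{lemma}\label{theta}
The rule $\theta(x):=u^{-}h\,\sigma(x)$ defines a linear map $V\to V$. For $x\in V$, $k\in\HH$ and $y\in\HH_{m,m}$, it satisfies
$$
\theta(xk)=\theta(x)\sigma(k),\qquad \theta(y\cdot x)=\widehat y\cdot\theta(x),\qquad \theta^2(x)=z\cdot x.
$$
\end{lemma}

\begin{proof}
The first identity is clear. Since $\theta(\xi)=u^-hu^+hu^-=\xi hu^-\in V$, it shows that $\theta(V)\subseteq V$. The second follows from $u^-h\,\widehat y=y\,u^-h$. Finally, $\theta^2(\xi k)=u^-hu^+h\,\xi k=\xi h\xi k=\xi zk$.
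\end{proof}

For $\HH_q(\BS_m)$-modules $X$ and $Y$, put
$$
X\circ Y:=(X\otimes Y)\otimes_{\HH_{m,m}}V.
$$
By Lemma \ref{theta}, there is a well-defined $\HH'$-linear map, natural in $X$ and $Y$,
$$
\Theta:X\circ Y\to Y\circ X,\qquad (x\otimes x')\otimes\eta\mapsto(x'\otimes x)\otimes\theta(\eta).
$$
It anticommutes with $T_0$, and $\Theta^2$ is induced by the action of $z$ on $X\otimes Y$. In particular, $\Theta$ is an isomorphism of $\HH$-modules $X\circ Y\cong(Y\circ X)^\sigma$.

Suppose that $z$ acts on $X\otimes X$ as $g^2$, where $g\in K^\times$. Then $\Theta^2=g^2$ on $X\circ X$. As $\cha K\neq2$, we get a decomposition of $\HH'$-modules
$$
X\circ X=E_g(X)\oplus E_{-g}(X),\qquad E_{\pm g}(X):=\ker(\Theta\mp g).
$$

For each $\beta\vdash m$, fix any square root $g_\beta=\sqrt{f_{(\beta,\beta)}(q)}$ in $K$. (One exists by \cite[Theorem 3.5]{Hu1}. This fact is needed only to make the next definition.)

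\begin{definition}\label{defpm}
For partitions $\beta,\alpha,\gamma$ of $m$, with $\alpha$ and $\gamma$ $e$-restricted, put
$$
S^{\pm}_{(\beta,\beta)}:=E_{\pm g_\beta}(S_\beta),\qquad
D^{\pm}_{(\alpha,\alpha)}:=E_{\pm g_\alpha}(D_\alpha),\qquad
D_{(\alpha,\gamma)}:=D_\alpha\circ D_\gamma.
$$
\end{definition}

Thus $S_{(\beta,\beta)}=S^+_{(\beta,\beta)}\oplus S^-_{(\beta,\beta)}$, and $D^{\pm}_{(\alpha,\alpha)}$ is a quotient of $S^{\pm}_{(\alpha,\alpha)}$. This is the eigenspace construction used in \cite{HM}. In \cite{Hu2} the same modules are described through $A(m)$, and Remark \ref{Am} checks that our proof applies to that description as well. The next lemma is known, and we include its proof for completeness.

\begin{lemma}\label{simple}
The $\HH'$-modules $D^{+}_{(\alpha,\alpha)}$, $D^{-}_{(\alpha,\alpha)}$ and $D_{(\alpha,\gamma)}$ with $\alpha\neq\gamma$ are simple. The only isomorphisms between different members of this list are $D_{(\alpha,\gamma)}\cong D_{(\gamma,\alpha)}$.
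\end{lemma}

\begin{proof}
By Theorem \ref{DJthm}(2), the $D_{(\alpha,\gamma)}$ are pairwise non-isomorphic simple $\HH$-modules with endomorphism ring $K$. Each is semisimple over $\HH'$, since it equals $U+UT_0$ for any simple $\HH'$-submodule $U$.

For $\HH$-modules $M$ and $N$, conjugation by $T_0$ is an involution on $\Hom_{\HH'}(M,N)$, with eigenspaces $\Hom_{\HH}(M,N)$ and $\Hom_{\HH}(M,N^\sigma)$. Since $\Theta$ gives $D_{(\alpha',\gamma')}^{\sigma}\cong D_{(\gamma',\alpha')}$, we obtain
$$
\dim\Hom_{\HH'}\bigl(D_{(\alpha,\gamma)},D_{(\alpha',\gamma')}\bigr)
=\delta_{\alpha\alpha'}\delta_{\gamma\gamma'}+\delta_{\alpha\gamma'}\delta_{\gamma\alpha'}.
$$
Hence $D_{(\alpha,\gamma)}$ is simple over $\HH'$ if $\alpha\neq\gamma$, and different unordered pairs have no composition factor in common. The summands $D^{\pm}_{(\alpha,\alpha)}$ are exchanged by $T_0$, so both are nonzero. Their sum has a two-dimensional endomorphism ring, so they are simple and non-isomorphic.
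\end{proof}

We can now state the two theorems. The first contains \cite[Theorem 2.8]{Hu2}.

\begin{theorem}\label{main1}
Let $\beta\vdash m$, let $\alpha\vdash m$ be $e$-restricted, and put $d:=d_{\beta,\alpha}$. If $d\neq0$, then $g_\beta=\eps g_\alpha$ for a unique integer $\eps\in\{1,-1\}$. If $d=0$, put $\eps:=1$. Then, as integers,
\begin{align*}
\bigl[S^{+}_{(\beta,\beta)}:D^{+}_{(\alpha,\alpha)}\bigr]=\bigl[S^{-}_{(\beta,\beta)}:D^{-}_{(\alpha,\alpha)}\bigr]&=d(d+\eps)/2,\\
\bigl[S^{+}_{(\beta,\beta)}:D^{-}_{(\alpha,\alpha)}\bigr]=\bigl[S^{-}_{(\beta,\beta)}:D^{+}_{(\alpha,\alpha)}\bigr]&=d(d-\eps)/2.
\end{align*}
In particular, the following equality holds in $K$:
\begin{equation}\label{huformula}
\bigl[S^{+}_{(\beta,\beta)}:D^{+}_{(\alpha,\alpha)}\bigr]
=d_{\beta,\alpha}\Biggl(\frac{\sqrt{f_{(\beta,\beta)}(q)}}{\sqrt{f_{(\alpha,\alpha)}(q)}}+d_{\beta,\alpha}\Biggr)\Big/2.
\end{equation}
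\end{theorem}

One may choose the roots so that $g_\beta$ depends only on the value $f_{(\beta,\beta)}(q)$. Then $\eps=1$ always, and the two multiplicities are $\binom{d+1}2$ and $\binom d2$.

Let $\tr$ be the trace form on $\HH_{v,\tilde v}(B_n)$ with $\tr(T_w)=\delta_{w,1}$. Over $\mathbb F$ the algebra is split semisimple, and its Schur elements are defined by $\tr=\sum_{\ulam}\chi_{\ulam}/s_{\ulam}(v,\tilde v)$, where $\chi_{\ulam}$ is the character of $S_{\ulam}$. The Schur elements $s_\beta(v)$ of type $A$ are defined in the same way. All of them are Laurent polynomials \cite[Chapters 7--10]{GP}. The second theorem is \cite[Theorems 2.9 and 4.6]{Hu2}.

\begin{theorem}\label{main2}
For every bipartition $\ulam=(\lam^{(1)},\lam^{(2)})$ of $n$,
$$
f_{\ulam}(v,\tilde v)=v^{\frac{n(n-1)}2}\,\tilde v^{|\lam^{(2)}|}\,\frac{s_{\ulam}(v,\tilde v)}{s_{\lam^{(1)}}(v)\,s_{\lam^{(2)}}(v)}.
$$
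In particular, $f_{\ulam}(v)=v^{n(n-1)/2}s_{\ulam}(v,1)\big/\bigl(s_{\lam^{(1)}}(v)s_{\lam^{(2)}}(v)\bigr)$.
\end{theorem}

\begin{example}
Suppose that $\cha K=3$, $d_{\beta,\alpha}=2$ and $g_\beta=g_\alpha$. The multiplicities of $D^+_{(\alpha,\alpha)}$ and $D^-_{(\alpha,\alpha)}$ in $S^+_{(\beta,\beta)}$ add up to $4$. The congruence (\ref{huformula}) allows them to be $(0,4)$ or $(3,1)$. Theorem \ref{main1} shows that they are $(3,1)$.
\end{example}

\section{Computing the scalars $f_{\ulam}$}

In this section we work over $\mathbb F$. Fix $a+b=n$, and put $\xi:=\xi_{a,b}$ and $c:=v^{n(n-1)/2}\tilde v^{b}$. We regard the Weyl group of type $B_n$ as the group of signed permutations, and put $W_k:=\langle s_0,\dots,s_{k-1}\rangle$. Recall that $\tr(T_xT_{x'})=0$ unless $xx'=1$, and that $\tr(T_{w^{-1}}T_w)=v^{\ell(w)}$ for $w\in\BS_n$ \cite[Section 8.1]{GP}.

\begin{lemma}\label{trace}
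For all $y\in\HH_{a,b}$, we have $\tr(\xi yh_{a,b})=c\,\tr(y)$.
\end{lemma}

\begin{proof}
Let $w:=w_{a,b}$, $x\in W_b$ and $x'\in W_a$. The permutation $w$ is positive and increasing on $\{1,\dots,a\}$, so it is the shortest element of $W_aw$. Likewise $w^{-1}$ is the shortest element of $W_bw^{-1}$. Hence
$$
T_xh_{b,a}T_{x'}h_{a,b}=T_{xw^{-1}}T_{x'w},
$$
and the trace of this element vanishes unless $x\,(w^{-1}x'w)=1$. Now $x$ moves only integers $j$ with $|j|\leq b$, while $w^{-1}x'w$ moves only those with $|j|>b$. So the trace vanishes unless $x=x'=1$, and then it is $v^{ab}$. By linearity,
\begin{equation}\label{split}
\tr(k\,h_{b,a}\,k'\,h_{a,b})=v^{ab}\tr(k)\tr(k')
\end{equation}
for $k\in\HH_{v,\tilde v}(B_b)$ and $k'\in\HH_{v,\tilde v}(B_a)$.

We may assume that $y=y_1y_2$, with $y_1$ and $y_2$ in the first and second tensor factors of $\HH_{a,b}$. By (\ref{comm}) and (\ref{split}),
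$$
\tr(\xi yh_{a,b})=\tr\bigl((u_b^-\widehat{y_2})\,h_{b,a}\,(u_a^+y_1)\,h_{a,b}\bigr)=v^{ab}\tr(u_b^-\widehat{y_2})\tr(u_a^+y_1).
$$
The sign change $t_i$ is the shortest element of $W_{i-1}t_i$. So for $i_1<\dots<i_r$ we have $T_{t_{i_1}}\cdots T_{t_{i_r}}=T_{t_{i_1}\cdots t_{i_r}}$, and $t_{i_1}\cdots t_{i_r}\notin\BS_n$ if $r>0$. When $u_b^-$ and $u_a^+$ are expanded, only their constant terms can therefore contribute:
$$
\tr(u_b^-\widehat{y_2})=\tilde v^bv^{\binom b2}\tr(y_2),\qquad \tr(u_a^+y_1)=v^{\binom a2}\tr(y_1).
$$
The lemma follows, since $\tr(y_1)\tr(y_2)=\tr(y)$ and $ab+\binom a2+\binom b2=\binom n2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $a=|\lam^{(1)}|$ and $f:=f_{\ulam}(v,\tilde v)$, which is nonzero by Theorem \ref{DJthm}(2). Choose an idempotent $p\in\HH_{a,b}$ with $p\HH_{a,b}\cong S_{\lam^{(1)}}\otimes S_{\lam^{(2)}}$. Then $z_{a,b}\,p=fp$ and $\tr(p)=1/(s_{\lam^{(1)}}s_{\lam^{(2)}})$. By (\ref{comm}) and Theorem \ref{DJthm}(1),
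$$
(\xi ph_{a,b})^2=\widehat p\,\xi h_{a,b}\xi\,ph_{a,b}=\widehat p\,\xi z_{a,b}\,ph_{a,b}=f\,\xi ph_{a,b}.
$$
So $P:=f^{-1}\xi ph_{a,b}$ is an idempotent. As $h_{a,b}$ is invertible, $P$ generates the right ideal $p\cdot V_{a,b}\cong p\HH_{a,b}\otimes_{\HH_{a,b}}V_{a,b}\cong S_{\ulam}$. Therefore, by Lemma \ref{trace},
$$
\frac1{s_{\ulam}}=\tr(P)=\frac{c\,\tr(p)}{f}=\frac{c}{f\,s_{\lam^{(1)}}s_{\lam^{(2)}}}.\qedhere
$$
\end{proof}

\section{Filtrations of tensor squares}

We return to the field $K$. Write $[M]$ for the class of an $\HH'$-module $M$ in the Grothendieck group.

\begin{lemma}\label{square}
Let $X$ be an $\HH_q(\BS_m)$-module with composition factors $Y_1,\dots,Y_r$, listed with repetition in the order of a composition series. Suppose that $z$ acts on $X\otimes X$ as $g^2$, where $g\in K^\times$. Then $z$ acts as $g^2$ on each $Y_i\otimes Y_i$, and
$$
[E_g(X)]=\sum_{i}[E_g(Y_i)]+\sum_{i<j}[Y_i\circ Y_j].
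$$
\end{lemma}

\begin{proof}
The element $z$ acts as $g^2$ on every subquotient of $X\otimes X$, which gives the first claim. Let $Y:=Y_1\subseteq X$ and $Z:=X/Y$. The chain
$$
0\;\subseteq\; Y\otimes Y\;\subseteq\; Y\otimes X+X\otimes Y\;\subseteq\; X\otimes X
$$
is stable under the flip. Applying the exact functor $-\otimes_{\HH_{m,m}}V$, we get a $\Theta$-stable filtration of $X\circ X$ with factors
$$
Y\circ Y,\qquad (Y\circ Z)\oplus(Z\circ Y),\qquad Z\circ Z.
$$
The $g$-eigenspace of $\Theta$ is the image of the idempotent $(1+g^{-1}\Theta)/2$, so $E_g(X)$ is filtered by the $g$-eigenspaces of these three factors. On the middle factor $\Theta$ exchanges the two summands. Hence $x\mapsto x+g^{-1}\Theta(x)$ maps $Y\circ Z$ isomorphically onto the $g$-eigenspace of that factor. Thus
$$
[E_g(X)]=[E_g(Y)]+[Y\circ Z]+[E_g(Z)].
$$
By exactness, $[Y\circ Z]=\sum_{j>1}[Y_1\circ Y_j]$. Induction on $r$ finishes the proof.
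\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Apply Lemma \ref{square} with $X=S_\beta$ and $g=\pm g_\beta$, so that $E_g(X)=S^{\pm}_{(\beta,\beta)}$. If $d\neq0$, its first claim gives $g_\alpha^2=g_\beta^2$, so $\eps$ exists.

By Lemma \ref{simple}, the modules $D^{+}_{(\alpha,\alpha)}$ and $D^{-}_{(\alpha,\alpha)}$ occur only in those terms for which every $Y_i$ involved is isomorphic to $D_\alpha$. The first sum has $d$ such terms, each equal to
$$
[E_{\pm\eps g_\alpha}(D_\alpha)]=[D^{\pm\eps}_{(\alpha,\alpha)}].
$$
The second sum has $\binom d2$ such terms, each equal to
$$
[D_\alpha\circ D_\alpha]=[D^+_{(\alpha,\alpha)}]+[D^-_{(\alpha,\alpha)}].
$$
So $S^{\pm}_{(\beta,\beta)}$ contains $D^{\pm\eps}_{(\alpha,\alpha)}$ exactly $d+\binom d2=d(d+1)/2$ times, and contains $D^{\mp\eps}_{(\alpha,\alpha)}$ exactly $d(d-1)/2$ times. These are the stated integer formulae. Their image in $K$ gives (\ref{huformula}), both sides of which vanish when $d=0$.
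\end{proof}

The same count gives the remaining composition factors of $S^{\pm}_{(\beta,\beta)}$: for $\alpha\neq\gamma$, the module $D_{(\alpha,\gamma)}$ occurs $d_{\beta,\alpha}d_{\beta,\gamma}$ times.

\begin{remark}\label{Am}
In \cite[Section 2]{Hu2}, the modules $S^{\pm}_{(\beta,\beta)}$ and $D^{\pm}_{(\alpha,\alpha)}$ are described by their images $S(\beta,\beta)_\pm$ and $D(\alpha,\alpha)_\pm$ under the Morita equivalence of \cite{Hu1}. These images are modules over the algebra
$$
A(m)=\HH_{m,m}\oplus\HH_{m,m}h(m),\qquad h(m)y=\widehat y\,h(m),\qquad h(m)^2=z.
$$
To work with this description, replace both $\HH'$ and $V$ by $A(m)$, and replace $\theta$ by left multiplication by $h(m)$. Lemma \ref{square} and its proof are unchanged. Now $X\circ Y$ is the module induced from $X\otimes Y$, and
$$
E_{\pm g}(X)=\bigl\{\,g\,\eta\otimes1\pm\widehat\eta\otimes h(m)\bigm|\eta\in X\otimes X\,\bigr\},
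$$
where $\widehat\eta$ is the flip of $\eta$. For $X=S_\beta$ and $X=D_\alpha$, these are exactly the modules $S(\beta,\beta)_\pm$ and $D(\alpha,\alpha)_\pm$ defined in \cite{Hu2}.

Lemma \ref{simple} also holds in this setting. Indeed, $D(\alpha,\alpha)_\pm$ is the absolutely simple $\HH_{m,m}$-module $D_\alpha\otimes D_\alpha$, with $h(m)$ acting as $\pm g_\alpha$ times the flip. The two signs give non-isomorphic modules by Schur's lemma. For $\alpha\neq\gamma$, the restriction of $D_\alpha\circ D_\gamma$ is the sum of the non-isomorphic simple modules $D_\alpha\otimes D_\gamma$ and $D_\gamma\otimes D_\alpha$, which $h(m)$ exchanges. Hence the count above proves Theorem \ref{main1} with the labelling of \cite{Hu2} as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CT} J. Chuang and K. M. Tan, \emph{Representations of wreath products of algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{135} (2003), 395--411.

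\bibitem{DJ} R. Dipper and G. James, \emph{Representations of Hecke algebras of type $B_n$}, J. Algebra \textbf{146} (1992), 454--481.

\bibitem{DM} R. Dipper and A. Mathas, \emph{Morita equivalences of Ariki--Koike algebras}, Math. Z. \textbf{240} (2002), 579--610.

\bibitem{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{Hu1} J. Hu, \emph{A Morita equivalence theorem for Hecke algebra $\HH_q(D_n)$ when $n$ is even}, Manuscripta Math. \textbf{108} (2002), 409--430.

\bibitem{Hu2} J. Hu, \emph{On the decomposition numbers of the Hecke algebra of type $D_n$ when $n$ is even}, J. Algebra \textbf{321} (2009), 1016--1038; arXiv:0809.1690.

\bibitem{HM} J. Hu and A. Mathas, \emph{Decomposition numbers for Hecke algebras of type $G(r,p,n)$: the $(\eps,q)$-separated case}, Proc. London Math. Soc. (3) \textbf{104} (2012), 865--926; arXiv:1004.3928.

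\bibitem{HL} B. Hudak and C.-J. Lai, \emph{On cellularity of Hecke algebras for wreath products}, arXiv:2606.03759.

\bibitem{LNX2} C.-J. Lai, D. K. Nakano and Z. Xiang, \emph{Quantum wreath products and Schur--Weyl duality II}, arXiv:2511.19825.

\bibitem{LNX3} C.-J. Lai, D. K. Nakano and Z. Xiang, \emph{Quantum wreath products and Schur--Weyl duality III}, arXiv:2611.37580.

\bibitem{Ma} A. Mathas, \emph{Iwahori--Hecke algebras and Schur algebras of the symmetric group}, University Lecture Series 15, American Mathematical Society, 1999.

\bibitem{P} C. Pallikaros, \emph{Representations of Hecke algebras of type $D_n$}, J. Algebra \textbf{169} (1994), 20--48.

\end{thebibliography}

\end{document}
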